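# Bosonic Laughlin states in driven optical lattices without a frequency threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic driving creates magnetic fields for atoms in optical lattices, but it also lets interacting atoms absorb energy. Numerical work on the driven Bose-Hubbard model has found a $\nu=1/2$ Laughlin state of up to six bosons when the driving frequency exceeds 15–20 tunneling energies. We prove that this threshold disappears at small flux density $\alpha$. For any particle number $N$ and any fixed frequency, the infidelity of the Laughlin state after a time $t$, averaged over the interaction strength $U$, is at most $CN\alpha^3t$, with $C$ independent of the system size. We also prove that a slow ramp of one tunneling amplitude prepares the state from a product state. The ramp works at every frequency above $16J_x$ and at almost every lower frequency. The interaction is always on and need not be weak.

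## I. Introduction

Driven optical lattices provide strong synthetic magnetic fields [1], and bosons in such fields can form Laughlin states [2]. Experiments have reached a Laughlin state of two atoms [3] and a Pfaffian state of three [4]. One obstacle to larger samples is heating by the drive [5], in which photon-assisted collisions play a central part [6].

Hudomal, Regnault and Vasić [7] studied this problem by exact simulation of $N=4,5,6$ bosons at flux density $\alpha=1/4$. They found Laughlin states for $\omega/J_x\ge15$ at $U/J_x=1$ and for $\omega/J_x\ge20$ at $U/J_x=10$, and prepared them by a slow ramp. The required frequency rose with both the interaction and the system size.

Later numerical work has countered heating with engineered baths [8]. It has also found a driven chiral spin liquid on a $4\times4$ cluster that survives below the many-body bandwidth, down to a local energy scale [9]. The rigorous prethermalization theorems [10] need a frequency well above all local energy scales. Recent proofs of a Laughlin gap [11,12] concern static Landau-level Hamiltonians.

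In this paper we treat the full driven model for arbitrary $N$, with the flux density as the only small parameter. The ratios $\omega/J_x$ and $U/J_x$ stay fixed and may be of any size. To our knowledge, these are the first rigorous results on the stability and preparation of a Laughlin state in this regime.

Two facts make this possible. First, a Laughlin state avoids contact interactions, which is also the basis of the Kapit-Mueller model [13]. We show that it nearly does so throughout the micromotion. Second, averaging over $U$ turns the interaction into two-body loss, which can be controlled to all orders. The averaging adapts Lloyd's identity for Cauchy disorder [14] and is related to spectral averaging [15]. The use of strong loss to protect quantum Hall states goes back to Ref. [16]. Here the loss is only a tool in the proofs.

The paper has the following plan. Section II defines the model and the Laughlin states and presents the averaging method. Section III bounds the heating, and Section IV treats the slow ramp. The appendices contain the supporting estimates.

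## II. Model and method

### A. Driven model

We use the running-wave scheme of Ref. [7],

$$
\begin{aligned}
H(t)={}&-J_x\sum_{m,n}\big(a^\dagger_{m+1,n}a_{m,n}+\text{h.c.}\big)-J_y\sum_{m,n}\big(e^{i\omega t}a^\dagger_{m,n+1}a_{m,n}+\text{h.c.}\big)\\
&+\frac\kappa2\sum_{m,n}\sin(\omega t-\xi)\,n_{m,n}+UV,
\end{aligned}\tag{1}
$$

where $V=\frac12\sum n_{m,n}(n_{m,n}-1)$ and $\xi=\phi m+\phi_y(n-\frac12)$. We set $\hbar=J_x=1$.

The $N\ge2$ bosons live on a torus with periods $(L,-2N)$ and $(0,L)$, where $L$ is a multiple of $2N$. We choose

$$
\alpha=\frac{2N}{L^2},\qquad \phi=2\pi\alpha,\qquad \phi_y=\frac{2\pi}{L},\qquad \varepsilon=\sqrt\phi .
$$

The drive is then periodic on the torus, and the filling factor is $1/2$. For $L=2N$ we have $\phi_y=\phi$, and Eq. (1) is exactly the Hamiltonian of Ref. [7], on a $2N\times2N$ lattice.

We fix $\lambda=(\kappa/\omega)\sin(\phi_y/2)\in(0,1]$. The drive thus modulates the energy difference between neighboring sites by at most $\lambda\omega$. With $\lambda_x=(\kappa/\omega)\sin(\phi/2)\le\lambda$, the effective tunneling amplitudes are given by Bessel functions,

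$$
J_x'=\mathcal J_0(\lambda_x),\qquad J_y'=J_y\,\mathcal J_1(\lambda).
$$

We assume $r^{-2}\le J_y'/J_x'\le1$ for some $r\ge1$.

The frequency lies in an arbitrary compact interval $\Omega\subset(0,\infty)$. We write $a\lesssim b$, or $a=O(b)$, if $a\le Cr^cb$. Here $c$ is an absolute constant and $C$ depends only on $\lambda$ and $\Omega$. "Small $\alpha$" means $\alpha\le1/(Cr^c)$.

### B. Dressed Laughlin states

Let $\pi_x=-i\partial_m$ and $\pi_y=-i\partial_n-\xi$, so that $[\pi_x,\pi_y]=i\phi$. They act on functions of real $m,n$ that obey

$$
f(m+L,n-2N)=f(m,n),\qquad f(m,n+L)=e^{2\pi in}f(m,n).
$$

On lattice sites such functions are periodic. The magnetic translations

$$
t_1f=f(m+L/2N,\,n-1),\qquad t_2f=e^{-i\pi n/N}f(m,\,n+L/2N)
$$

commute with $\pi_x,\pi_y$ and generate the algebra of $2N\times2N$ matrices. Hence the one-particle space is $L^2(\mathbb R)\otimes\mathbb C^{2N}$ in the continuum and $\mathbb C^{1/\alpha}\otimes\mathbb C^{2N}$ on the lattice. Restriction to the lattice acts only on the first factor.

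Let $g_c$ be the Gaussian ground state of a quadratic polynomial in $\pi_x,\pi_y$ with positive definite Hessian. Then $g_c\otimes\mathbb C^{2N}$ is a lowest Landau level. The Hessian fixes its mass tensor, and the linear terms twist its boundary conditions.

Let $\mathcal V$ be the projection of $\phi^{-1}\sum_{i<j}\delta^2(x_i-x_j)$ to this level, viewed as an operator on $\mathrm{Sym}^N\mathbb C^{2N}$. Its kernel is two-dimensional and is spanned by the Laughlin states $\Psi_\pm$ [17]. We choose these as eigenvectors of $t_1^{\otimes N}$. Their eigenvalues are opposite, because $t_1^{\otimes N}$ and $t_2^{\otimes N}$ anticommute.

For a linear map $z$ from $\mathbb C^{2N}$ to lattice functions, $\|z\|$ denotes its norm into $\ell^2$ and $\|z\|_\infty$ its norm into $\ell^\infty$. Let $K=(\kappa/2\omega)\cos(\omega t-\xi)$. The following lemma is proved in Appendix A.

**Lemma 1.** *For small $\alpha$ there is a time-periodic one-particle unitary $P(t)$ with these properties.*

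*(i) In the frame defined by $e^{iK}P$, the one-particle Hamiltonian is $h_F+O(\varepsilon^6)$, where $h_F$ is static and acts only on $\mathbb C^{1/\alpha}$.*

*(ii) The lowest eigenvalue $e_0$ of $h_F$ is simple, with eigenvector $g$. The operator $\tilde h=h_F-e_0$ has a gap $\gtrsim\varepsilon^2$ and norm at most $4(J_x'+J_y')+O(\varepsilon)$.*

*(iii) There is a Gaussian $g_c$, with Hessian $\mathrm{diag}(2J_x',2J_y')+O(\varepsilon)$, for which the isometry $y(t)v=P(t)(g\otimes v)$ splits as $y=y_0+y_1+y_2$. Here*

$$
y_0v=p_0f,\qquad y_1v=p_1\pi_xf+p_2\pi_yf,\qquad f=g_c\otimes v .
$$

*The $p_k$ are bounded functions of site and time, $|p_0|=1+O(\varepsilon)$, and*

$$
\|y_k\|\lesssim\varepsilon^k,\qquad \|y_0\|_\infty\lesssim\varepsilon,\qquad \|y_1\|_\infty\lesssim\varepsilon^2 .
$$

We define the dressed Laughlin states by

$$
\Phi_\pm(t)=\big(e^{iK}y(t)\big)^{\otimes N}\Psi_\pm .
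$$

Up to on-site phases and errors $O(\varepsilon)$, their orbitals are Landau-level orbitals. With $\mathcal U(t)$ the exact propagator of Eq. (1), the infidelity is

$$
I(t)=\max_\pm\Big(1-\big|\langle\Phi_\pm(t)|\,\mathcal U(t)\,|\Phi_\pm(0)\rangle\big|^2\Big).
$$

In the frame of Lemma 1, after subtracting $Ne_0$, the many-body Hamiltonian is

$$
\tilde H+UD^\dagger D+O(N\varepsilon^6),\qquad \tilde H=\sum_i\tilde h_i,\qquad D(t)=V^{1/2}P(t)^{\otimes N}. \tag{2}
$$

The remainder is Hermitian and independent of $U$. In this frame $\Phi_\pm$ becomes $\iota\Psi_\pm$, where $\iota\Psi=g^{\otimes N}\otimes\Psi$.

### C. Averaging over the interaction strength

An overbar denotes the average with weight $dU/[\pi(1+U^2)]$. This weight is positive everywhere. A small average infidelity therefore implies a small infidelity for most $U$ in any given interval, by Markov's inequality.

**Lemma 2.** *Let $\mathcal U_U(t)$ be the propagator of $H_0(t)+UD(t)^\dagger D(t)$, where $H_0$ is Hermitian and both $H_0$ and $D$ are continuous matrix functions. Suppose that $\psi(t)$ is independent of $U$ and obeys*

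$$
i\dot\psi-H_0\psi=D^\dagger q+\rho
$$

*for some continuous vectors $q(t)$ and $\rho(t)$. Then $E(t)=\overline{\|\mathcal U_U(t)\psi(0)-\psi(t)\|^2}$ satisfies*

$$
\sqrt{E(t)}\le3\Big(\int_0^t\big(\|q\|+\|D\psi\|\big)^2dt'\Big)^{1/2}+2\int_0^t\|\rho\|\,dt'. \tag{3}
$$

*Proof.* The propagator is entire in $U$. It is a contraction for $\mathrm{Im}\,U\le0$, since $D^\dagger D\ge0$. Closing the contour in the lower half plane gives $\overline{\mathcal U_U}=\mathcal U_{-i}$.

Put $\zeta=\mathcal U_{-i}\psi(0)$, so that $\dot\zeta=-iH_0\zeta-D^\dagger D\zeta$. Unitarity for real $U$ gives

$$
E=\|\psi(0)\|^2+\|\psi\|^2-2\,\mathrm{Re}\langle\psi,\zeta\rangle=\|\psi-\zeta\|^2+2\int_0^t\|D\zeta\|^2dt'. \tag{4}
$$

Set $\beta=\|q\|+\|D\psi\|$. Differentiating the middle expression, we find

$$
\begin{aligned}
\dot E&=2\,\mathrm{Re}\langle\psi-\zeta,-iD^\dagger q-i\rho\rangle+2\,\mathrm{Re}\langle D\psi,D\zeta\rangle\\
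&\le\tfrac12\beta^2+2\beta\|D\zeta\|+2\|\psi-\zeta\|\,\|\rho\| .
\end{aligned}
$$

Let $E_*$ be the maximum of $E$ on $[0,t]$, and let $B=\int\beta^2$. Integration, Eq. (4) and the Cauchy-Schwarz inequality yield

$$
E_*\le \tfrac12B+\sqrt{E_*}\,\Big(\sqrt{2B}+2\int\|\rho\|\Big).
$$

Solving for $\sqrt{E_*}$ gives Eq. (3). ∎

The contact terms enter Eq. (3) through the integral of their square, as in the golden rule. No information about the interacting spectrum is needed.

## III. Driven dynamics

### A. Heating

**Theorem 1.** *For small $\alpha$, every $N$, every $\omega\in\Omega$ and all $t\ge0$,*

$$
\overline{I(t)}\lesssim N\alpha^3t . \tag{5}
$$

*The constant does not depend on $N$ or $L$.*

The Laughlin states thus live for a time at least of order $1/(N\alpha^3)$, while the cyclotron period is of order $1/\alpha$. For $L=2N$ the lifetime is at least of order $N^2$. Along this sequence of lattices the bound improves with system size, at fixed frequency.

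*Proof.* We first show that the number of on-site pairs is small at all times:

$$
\|D(t)\,\iota\Psi_\pm\|^2\lesssim N\varepsilon^6 . \tag{6}
$$

Let $v_a$ be an orthonormal basis of $\mathbb C^{2N}$, with annihilation operators $b_a$. For a map $z$, write $z(x)=\sum_a(zv_a)(x)\,b_a$. Let $f(x)$ be the corresponding field of the continuum Landau level. Since $y$ is an isometry, the left side of Eq. (6) equals $\frac12\sum_x\|y(x)^2\Psi\|^2$, with $\Psi=\Psi_\pm$.

Call a vector a zero mode if $f(x)^2$ annihilates it for every real point $x$. Differentiating this condition for $\Psi$ gives $f(x)\,(\pi_\mu f)(x)\Psi=0$. Hence $y_0(x)^2$ and $y_0(x)y_1(x)$ annihilate $\Psi$, and

$$
y(x)^2\Psi=\big[y_1^2+2(y_0+y_1)y_2+y_2^2\big](x)\,\Psi . \tag{7}
$$

In any zero mode $\Psi'$, the orbital annihilated by $f(x)$ is at most singly occupied. The same observation is used in Ref. [12]. The operator $f(x)$ is $O(\varepsilon)$ times a normalized annihilator, by Eq. (A3). Therefore $\|f(x)\Psi'\|\lesssim\varepsilon\|\Psi'\|$ for all $x$.

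In a local gauge, $x\mapsto f(x)\Psi'$ is a Gaussian times a holomorphic function. Cauchy's estimate on the scale of the magnetic length then gives $\|(\pi_\mu f)(x)\Psi'\|\lesssim\varepsilon^2\|\Psi'\|$.

Annihilation operators commute, so each $y_k(x)\Psi$ is again a zero mode. Moreover,

$$
\sum_x\|y_k(x)\Psi\|^2\le N\|y_k\|^2\lesssim N\varepsilon^{2k}.
$$

After squaring and summing over $x$, the first two terms of Eq. (7) contribute $O(\varepsilon^4\cdot N\varepsilon^2)$ and $O(\varepsilon^2\cdot N\varepsilon^4)$. The last contributes at most $N^2\|y_2\|^4\lesssim N^2\varepsilon^8$. Since $N\varepsilon^2\le\pi$, this proves Eq. (6).

Now apply Lemma 2 to Eq. (2), with $\psi=\iota\Psi_\pm$, $q=0$ and $\|\rho\|\lesssim N\varepsilon^6$. We obtain

$$
\sqrt E\lesssim(N\varepsilon^6t)^{1/2}+N\varepsilon^6t .
$$

For unit vectors, $1-|\langle a,b\rangle|^2\le\|a-b\|^2$. This proves Eq. (5) when $N\varepsilon^6t\le1$, and otherwise the bound is trivial. ∎

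### B. Particle-entanglement spectra

Reference [7] identifies the Laughlin state by the particle-entanglement spectrum of the equal mixture of the two ground states. A one-particle isometry leaves this spectrum unchanged. The mixture of $\Phi_\pm(t)$ therefore has exactly the spectrum of the continuum Laughlin mixture.

Fix a particle partition, and let $p_{\min}$ be the smallest nonzero eigenvalue of the Laughlin reduced density matrix. The evolved reduced density matrix differs from the dressed one by at most $\sqrt I$ in norm. Its weight outside the support of the dressed one is at most $I$. For small $I$, the min-max principle then gives an entanglement gap

$$
\Delta\ge\ln\big[(p_{\min}-\sqrt I)/I\big],
$$

with exactly the Laughlin number of levels below it. This applies both to Theorem 1 and to the ramp below.

## IV. Slow ramp

### A. Model

References [7,18] prepare the Laughlin state by coupling parallel wires. Michen, Repellin and Budich [19] interpreted the tunneling anisotropy as the aspect ratio of an effective torus. We follow this path in the full driven model.

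Let $\sigma(s)$ be a fixed smooth function that rises from $0$ for $s\le0$ to $1$ for $s\ge1$. We keep the drive on and vary $J_y$ so that

$$
J_y'(t)=J_x'\big[r^{-2}+(1-r^{-2})\,\sigma(t/\tau)\big],\qquad \tau\ge1/\alpha .
$$

Lemma 1 and Eq. (6) remain valid, with all objects depending smoothly on $s=t/\tau$ (Appendix A).

For large $r$ the initial state is nearly a product state. Indeed, in the eigenbasis of $t_1$, the zero-mode conditions tend in the thin-torus limit to $b_a^2\Psi=b_ab_{a+1}\Psi=0$. Their solutions are the patterns $1010\ldots$ and $0101\ldots$ [20]. Thus, for each $N$ and $\delta>0$, there is an $r$ with the following property. For small $\alpha$, each $\Phi_\pm(0)$ lies within $\delta$ of a state with one atom in every second strip-shaped orbital. Starting from that product state changes the final state by at most $\delta$.

Let $\gamma$ be the smallest nonzero eigenvalue of $\mathcal V$, minimized over flat tori whose modular parameter lies in $[-1,1]+i[\frac12,2r]$. Boundary twists only translate the Landau level and do not affect this eigenvalue. The kernel always has dimension two, so $\gamma>0$ by compactness. We assume no gap that is uniform in $N$.

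In this section, and in Lemma 3, the factor hidden in $\lesssim$ and in "small $\alpha$" is $C(Nr/\gamma)^c$. The constant $C$ may also depend on $\sigma$. For small $\alpha$ the whole ramp stays within the above family of tori.

### B. Results

**Theorem 2.** *Let $\alpha$ be small and $t\ge\tau$.*

*(a) If $\Omega\subset(16,\infty)$, then for every $\omega\in\Omega$,*

$$
\overline{I(t)}\lesssim\frac{\ln^2\alpha}{\alpha\tau}+\alpha^3t . \tag{8}
$$

*(b) For arbitrary $\Omega$ and $\tau=\alpha^{-5/2}$,*

$$
\int_\Omega\overline{I(t)}\,d\omega\lesssim\alpha^{1/4}+\alpha^3t . \tag{9}
$$

The value $16$ in part (a) is twice the one-particle bandwidth and is independent of $N$ and $U$. Above it, the required ramp time scales with $\alpha$ like the cyclotron period, up to logarithms. Part (b) includes frequencies at which a single collision can absorb photons.

For fixed $N$ and $r$, take $L=2^jN$ and $t=\tau=\alpha^{-5/2}$. Both bounds are then summable in $j$. Consequently, **the preparation fidelity tends to one for almost every fixed pair $(\omega,U)$** with $\omega>0$. For each $\omega>16$ it does so for almost every $U$.

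### C. Proof of Theorem 2

Let $Q=1-\iota\iota^\dagger$ and $R=\tilde H^{-1}Q$, so that $\|R\|\lesssim\varepsilon^{-2}$. Derivatives in $s$ and $\omega$ are taken at fixed driving phase $\omega t$. The phases of $g$ and $\Psi=\Psi_\pm$ are chosen parallel along the direction of differentiation. Appendix A proves the following estimates.

**Lemma 3.**

*(i) The first two derivatives of $g$ and $\mathcal V$ in $s,\omega$ are $O(1)$. Also $\pm\partial_s\tilde h\lesssim\tilde h+\varepsilon^2$ and $\|\partial_\omega\tilde h\|+\|\partial_\omega^2\tilde h\|\lesssim\varepsilon$.*

*(ii) We have $\iota^\dagger D^\dagger D\iota=\varepsilon^2(\mathcal V+O(\varepsilon))$. The map $D\iota$ is $O(\varepsilon)$. This remains true after up to two derivatives in the driving phase and one in $s$ or $\omega$.*

*(iii) We have $\|DR^{1/2}\|^2+\|(\partial_sD)R^{1/2}\|^2\lesssim|\ln\alpha|$.*

**Trial state.** The vector $\partial_s\Psi$ is orthogonal to $\ker\mathcal V$. We may therefore define

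$$
q=\frac{i}{\tau\varepsilon^2}\,D\iota\,\mathcal V^{-1}\partial_s\Psi .
$$

By Lemma 3,

$$
\|q\|+\|\partial_sq\|\lesssim\frac1{\varepsilon\tau},\qquad \iota^\dagger D^\dagger q=\frac i\tau\big(\partial_s\Psi+O(\varepsilon)\big). \tag{10}
$$

Thus $D^\dagger q$ supplies the motion of the Laughlin state within the lowest level. It remains to treat the part outside that level,

$$
w=QD^\dagger q-\frac i\tau(\partial_s\iota)\Psi=\sum_kw_k(s)\,e^{-ik\omega t}.
$$

We have $Qw=w$, because $\langle g,\partial_sg\rangle=0$. Lemma 3 gives

$$
\|w_k\|+\|\partial_sw_k\|+\|\partial_\omega w_k\|\lesssim\frac{1}{k^2\varepsilon\tau},\qquad k\ne0 . \tag{11}
$$

For a parameter $\eta\ge0$, set

$$
\psi=\iota\Psi+\sum_k\psi_ke^{-ik\omega t},\qquad \psi_0=-Rw_0,\qquad (k\omega-\tilde H+i\eta)\psi_k=w_k\quad(k\neq0).
$$

Both $q$ and the $\psi_k$ vanish at $t=0$ and for $t\ge\tau$. Substituting into Eq. (2) and using Eq. (10) gives the equation of Lemma 2, with

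$$
\|\rho\|\lesssim\varepsilon^6\|\psi\|+\mathbf 1_{t\le\tau}\Big[\frac\varepsilon\tau+\frac1\tau\sum_k\|\partial_s\psi_k\|+\eta\sum_{k\ne0}\|\psi_k\|\Big]. \tag{12}
$$

**The static correction.** Let $\hat w$ be the average of $D^\dagger q-(i/\tau)(\partial_s\iota)\Psi$ over the driving phase, so that $\psi_0=-R\hat w$. Lemma 3 and Eq. (10) give

$$
\|R^{1/2}\hat w\|+\|R^{1/2}\partial_s\hat w\|\lesssim\frac{|\ln\alpha|^{1/2}}{\varepsilon\tau},\qquad\|\iota^\dagger\hat w\|\lesssim\frac1\tau .
$$

We also have $\|R^{1/2}(\partial_s\tilde H)R^{1/2}\|\lesssim1$ and

$$
\partial_sR=-R(\partial_s\tilde H)R+R(\partial_sQ)\iota\iota^\dagger+\iota\iota^\dagger(\partial_sQ)R .
$$

It follows that

$$
\|\psi_0\|+\|\partial_s\psi_0\|\lesssim\frac{|\ln\alpha|^{1/2}}{\varepsilon^2\tau},\qquad\|D\psi_0\|\lesssim\frac{|\ln\alpha|}{\varepsilon\tau}. \tag{13}
$$

**Part (a).** Take $\eta=0$. For $k\ne0$, the vector $w_k$ is $Q$ applied to a sum over pairs $(i,j)$. In each term, all particles other than $i$ and $j$ remain in $g$, so $\tilde H$ acts on it as $\tilde h_i+\tilde h_j$.

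By Lemma 1, $0\le\tilde h_i+\tilde h_j\le16+O(\varepsilon)<\omega$. We may therefore define $\psi_k$ by applying $(k\omega-\tilde h_i-\tilde h_j)^{-1}$ term by term. These inverses and their $s$-derivatives are bounded. The proof of Lemma 3(ii) applies to each pair separately, so

$$
\|\psi_k\|+\|\partial_s\psi_k\|\lesssim\frac1{k^2\varepsilon\tau}.
$$

Lemma 2 and Eqs. (6), (10), (12) and (13) now give

$$
\sqrt E\lesssim\frac{|\ln\alpha|}{\varepsilon\sqrt\tau}+\varepsilon^3\sqrt t+\varepsilon+\frac{|\ln\alpha|^{1/2}}{\varepsilon^2\tau}+\varepsilon^6t . \tag{14}
$$

We may assume that the first two terms are at most one, since otherwise Eq. (8) is trivial. They then dominate the last two. Their geometric mean dominates the third, because $t\ge\tau$. This proves Eq. (8).

**Part (b).** Take $\eta=\varepsilon^{5/2}$, and recall that $\tau$ is of order $\varepsilon^{-5}$. For $k\ge1$, the operator $k\omega-\tilde H$ has $\omega$-derivative at least $1/2$ and second derivative $O(\varepsilon)$.

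We apply Lemma 4 of Appendix B to $w_k$, multiplied by a smooth cutoff that equals one on $\Omega$. With Eq. (11), this gives at every $s$

$$
\Big(\int_\Omega\|\psi_k\|^2d\omega\Big)^{1/2}\lesssim\frac1{k^2\varepsilon\tau\sqrt\eta}.
$$

For $k\le-1$ the same bound holds because $k\omega-\tilde H\le-\omega$. Differentiating the equation for $\psi_k$ gives

$$
\|\partial_s\psi_k\|\lesssim\eta^{-1}\big(\|\partial_sw_k\|+\|\psi_k\|\big).
$$

Also $\|\psi\|\lesssim1$, by Eqs. (11) and (13) and the bound $\|\psi_k\|\le\|w_k\|/\eta$.

Now take the $L^2(\Omega)$ norm of Eq. (3) and use Minkowski's inequality. The harmonics $k\ne0$ add three terms to Eq. (14):

$$
\frac1{\varepsilon\sqrt{\eta\tau}}+\frac1{\varepsilon\tau\eta^{3/2}}+\frac{\sqrt\eta}{\varepsilon}.
$$

They come from $\|D\psi_k\|$, from $\|\partial_s\psi_k\|$ and from $\eta\|\psi_k\|$, respectively. Each is $O(\varepsilon^{1/4})$, and Eq. (9) follows. ∎

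## V. Conclusions

At small flux, the driven Bose-Hubbard model needs no minimum frequency to hold a Laughlin state or to prepare one. For most interaction strengths, the state lives for a time at least of order $1/(N\alpha^3)$. A slow ramp reaches it from a product state with fidelity as close to one as desired. These results extend the numerical findings of Ref. [7] to every particle number and to arbitrarily low frequency.

The results have clear limits:

- The required smallness of $\alpha$ depends on $\omega$. We have not evaluated the constants and make no claim at $\alpha=1/4$.
- A set of exceptional values of $U$ may remain, and no individual value is certified.
- We establish long lifetimes rather than exact Floquet eigenstates.
- Our tori have $N\le1/(2\alpha)$, so the thermodynamic limit at fixed flux remains open.
- Higher bands of the optical lattice are not included.

## Appendix A: One particle in the driven lattice

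### 1. Floquet frame

Put $\theta=\omega t-\xi$. For $u=(j,k,l)\in\mathbb Z^3$, let $W_u=e^{i(j\pi_x+k\pi_y+l\theta)}$. This is a lattice translation times a phase. It commutes with restriction to the lattice and preserves the $\ell^2$ and $\ell^\infty$ norms.

We have $[\pi_x,\theta]=i\phi$, $[\pi_y,\theta]=i\phi_y$ and $\phi\le\phi_y\le2\varepsilon$. Hence $W_uW_{u'}$ equals $W_{u+u'}$ times a phase whose angle is $O(\varepsilon|u||u'|)$.

Call $a=\sum a_uW_u$ a *symbol* if $\sum(1+|u|)^p|a_u|$ is bounded for each $p$, together with the corresponding sums for derivatives in $s$ and $\omega$. We identify $a$ with the function of $(\pi_x,\pi_y,\theta)$ that has Fourier coefficients $a_u$.

These norms are submultiplicative, so products and exponentials of symbols are symbols. An operator product differs from the product of the functions by $\varepsilon$ times a symbol. In particular, commutators are $O(\varepsilon)$. No constant in this subsection depends on $r$ or $N$.

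The transformation $e^{iK}$ commutes with $V$ and removes the on-site drive. It leaves the symbol

$$
h=-2\cos(\pi_x+\lambda_x\sin\theta)-2J_y\cos(\pi_y-\theta+\lambda\sin\theta).
$$

Its average over $\theta$ is $h_0=-2J_x'\cos\pi_x-2J_y'\cos\pi_y$.

We remove the time dependence order by order. Suppose that the current Hamiltonian is a $\theta$-independent symbol plus $\varepsilon^pb$, where $b$ has zero $\theta$-average. Solve $\omega\partial_\theta G_p=-\varepsilon^pb$ with zero average and transform with $e^{iG_p}$.

The time derivative cancels $\varepsilon^pb$. Every other new term contains a commutator with $G_p$ or a factor $\tau^{-1}\partial_sG_p$, and is therefore $O(\varepsilon^{p+1})$. Six steps give $P=e^{iG_0}\cdots e^{iG_5}$ and the Hamiltonian

$$
h_F+O(\varepsilon^6),\qquad h_F=h_0+\varepsilon h_1,
$$

where $h_1$ is a $\theta$-independent symbol. This proves Lemma 1(i), including during the ramp. The only divisors are multiples of $\omega$, so any fixed frequency is allowed.

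### 2. Spectrum

Write $A=e^{i\pi_x}$, $B=e^{i\pi_y}$, $X=2-2\cos\pi_x$ and $Y=2-2\cos\pi_y$. Every Hermitian $\theta$-independent symbol obeys

$$
\pm\big[a-a(0)-\partial_xa(0)\sin\pi_x-\partial_ya(0)\sin\pi_y\big]\lesssim X+Y+\varepsilon^2 . \tag{A1}
$$

To see this, expand

$$
W_{(j,k,0)}=1+(A^j-1)+(B^k-1)+(A^j-1)(B^k-1)+O(|jk|\varepsilon^2).
$$

Then use $|A^j-1-ij\sin\pi_x|\lesssim j^2X$ and $|A^j-1|^2\le j^2X$, and likewise for $B$.

We apply Eq. (A1) to $h_1$ and absorb the sine terms into $h_0$. This gives a scalar $c_0$ and an operator

$$
h_*=\sum_{\mu=x,y}\tilde J_\mu\big[2-2\cos(\pi_\mu-a_\mu)\big],\qquad\tilde J_\mu=J_\mu'+O(\varepsilon),\quad a_\mu=O(\varepsilon),
$$

such that

$$
\pm(h_F-c_0-h_*)\lesssim\varepsilon(h_*+\varepsilon^2),\qquad X+Y\lesssim h_*+\varepsilon^2 . \tag{A2}
$$

On $\mathbb C^{1/\alpha}$ we have $AB=e^{-2\pi i\alpha}BA$. Hence $A$ and $B$ have equally spaced eigenvalues and mutually unbiased eigenbases. Let $\omega_c=2\phi\sqrt{J_x'J_y'}$ and $\beta=2/\omega_c$. The Golden-Thompson inequality and comparison of the sums with integrals give

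$$
\mathrm{tr}\,e^{-\beta h_*}\le\alpha\prod_\mu\frac1\phi\sqrt{\frac{\pi}{\beta\tilde J_\mu}}\,\big(1+O(\varepsilon)\big)=\frac12+O(\varepsilon).
$$

The second eigenvalue of $h_*$, counted with multiplicity, is therefore at least $(\ln2-O(\varepsilon))\,\omega_c$. By Eq. (A2), the same holds for $h_F-c_0$.

Let $h_{\rm q}$ be the second-order Taylor polynomial of $h_F$ at the origin, symmetrically ordered, and let $g_c$ be its continuum ground state. Its lowest eigenvalue is $c_0+\omega_c/2+O(\varepsilon^3)$, and its center is $O(\varepsilon)$.

For normalized $f=g_c\otimes v$ and a product $\pi^{(p)}$ of $p$ momenta, we have $\|\pi^{(p)}f\|_{L^2}\lesssim\varepsilon^p$. Apply the Sobolev inequality in a local symmetric gauge, on discs of radius $1/\varepsilon$ and of radius $1$. This gives

$$
\sup|\pi^{(p)}f|\lesssim\varepsilon^{p+1},\qquad\sum_{\text{unit cells}}\sup_{\rm cell}|\pi^{(p)}f|^2\lesssim\varepsilon^{2p}. \tag{A3}
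$$

In particular, the lattice restriction of $f$ has norm $1+O(\varepsilon)$. Equation (A3) also bounds the lattice norm of the remainder in any Taylor expansion of $e^{i(j\pi_x+k\pi_y)}f$.

The third derivatives of $h_F$ at the origin are $O(\varepsilon)$, since $h_0$ is even. Consequently $\|(h_F-h_{\rm q})f\|_{\ell^2}\lesssim\varepsilon^4$. Thus $h_F-c_0$ has an eigenvalue $\omega_c/2+O(\varepsilon^3)$.

Since $\ln2-\frac12>\frac16$, this eigenvalue is the lowest one, is simple, and has a gap of at least $\omega_c/6$. The norm bound follows from $h_F=h_0+O(\varepsilon)$. This proves Lemma 1(ii). It also gives

$$
g\otimes v=c_1f|_{\rm lattice}+O_{\ell^2}(\varepsilon^2),\quad|c_1|=1+O(\varepsilon),\qquad X+Y\lesssim\tilde h+\varepsilon^2 . \tag{A4}
$$

Finally, write each $W_u$ in $P$ as a phase times $e^{il\theta}e^{i(j\pi_x+k\pi_y)}$, and expand the last factor to first order. Equations (A3) and (A4) give the decomposition and bounds of Lemma 1(iii). The identity $P^\dagger P=1$ gives $|p_0|=1+O(\varepsilon)$.

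### 3. Proof of Lemma 3

*(i)* Any first or second derivative of $h_F$ in $s,\omega$ is a symbol whose gradient at the origin is $O(\varepsilon)$. By Eqs. (A1) and (A4), it equals a scalar plus an operator bounded on both sides by a multiple of $\tilde h+\varepsilon^2$.

The gap of $\tilde h$ is $\gtrsim\varepsilon^2$. Differentiating $\tilde hg=0$ once and twice therefore bounds the derivatives of $g$ by $O(1)$ in the norm $\|(1+\tilde h/\varepsilon^2)^{1/2}\,\cdot\,\|$. It also gives the stated bound on $\partial_s\tilde h$.

The $\omega$-derivatives of $\tilde h$ are $O(\varepsilon)$, because $h_0$ does not depend on $\omega$. Derivatives of $g_c$ are polynomials in $\pi/\varepsilon$, with bounded coefficients, acting on $g_c$. Equation (A3) then bounds the derivatives of $\mathcal V$.

*(ii)* Let $\delta_{12}$ project two particles onto the same site. For any two maps,

$$
\|\delta_{12}(z_1\otimes z_2)\|\le\|z_1\|_\infty\|z_2\| , \tag{A5}
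$$

and likewise with the roles exchanged. We have $D\iota=V^{1/2}y^{\otimes N}$. After the stated derivatives, at most one tensor factor contains a derivative of $g$.

In each pair, at least one factor is thus a symbol acting on $g\otimes v$. Its $\ell^\infty$ norm is $O(\varepsilon)$, by Eqs. (A3) and (A4). Equation (A5) gives the claimed bound.

Replacing $y$ by $y_0$ changes $\delta_{12}(y\otimes y)$ by $O(\varepsilon^2)$, and hence its Gram matrix by $O(\varepsilon^3)$. Replacing $|p_0|$ by one, and the lattice sum by an integral, each cost a further $O(\varepsilon^3)$ by Eq. (A3). Summing over pairs gives $\varepsilon^2\mathcal V+O(\varepsilon^3)$.

*(iii)* For a lattice function $F$, the diamagnetic inequality bounds $\langle F,(X+Y)F\rangle$ from below by the ordinary kinetic energy of $|F|$. The diagonal Green function of $-\Delta+\varepsilon^2$ on our torus is $O(|\ln\alpha|)$, since $L\varepsilon\ge1$. Therefore

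$$
|F(x)|^2\lesssim|\ln\alpha|\,\langle F,(X+Y+\varepsilon^2)F\rangle .
$$

Every symbol $a$ commutes with $A$ and $B$ up to $O(\varepsilon)$, so

$$
a^\dagger(X+Y+\varepsilon^2)\,a\lesssim X+Y+\varepsilon^2\lesssim\tilde h+\varepsilon^2 .
$$

We apply these two bounds to one particle of each pair, with $a=P$ or $a=\partial_sP$. Both $D^\dagger D$ and $(\partial_sD)^\dagger\partial_sD$ are then $\lesssim|\ln\alpha|(\tilde H+\varepsilon^2)$. Since $\|R\|\lesssim\varepsilon^{-2}$, the claim follows. ∎

## Appendix B: Averaging over the frequency

The following estimate is a form of spectral averaging [15]. We include the proof, which uses Mourre's differential inequality [21].

**Lemma 4.** *Let $M(\omega)$ be a twice continuously differentiable family of Hermitian matrices, with $M'\ge1/2$ and $\|M''\|\le1$. Let $w(\omega)$ be continuously differentiable with compact support. For $\eta>0$,*

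$$
\|(M+i\eta)^{-1}w\|_2^2\le\frac C\eta\big(\|w\|_2^2+\|w'\|_2^2\big).
$$

*Here $\|\cdot\|_2$ is the $L^2(d\omega)$ norm and $C$ is an absolute constant.*

*Proof.* For $0\le x\le1$, let $G=(M+i\eta+ixM')^{-1}$ and $F(x)=\int\langle w,Gw\rangle\,d\omega$. Taking the imaginary part gives

$$
|F(x)|\ge(\eta+x/2)\,\|Gw\|_2^2 ,
$$

and the same bound holds with $G^\dagger$. Direct differentiation gives $\partial_xG=i\partial_\omega G-xGM''G$. Integrating by parts in $\omega$, we obtain

$$
|F'(x)|\le2\|w'\|_2\sqrt{2|F|/x}+2|F| .
$$

Also $|F(1)|\le2\|w\|_2^2$. Since $x^{-1/2}$ is integrable, Grönwall's inequality for $\sqrt{|F|}$ yields $|F(0)|\le C(\|w\|_2^2+\|w'\|_2^2)$. The first inequality, at $x=0$, completes the proof. ∎
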